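\documentclass[aps,prd,12pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\usepackage{times}
\usepackage{hyperref}
\newcommand{\beq}{\begin{eqnarray}}
\newcommand{\eeq}{\end{eqnarray}}
\newcommand{\non}{\nonumber\\ }

\begin{document}

\title{Unitarity bound on $f_1(1285)-f_1(1420)$ mixing and the
$B_s \to J/\psi f_1(1420)$ decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $f_1(1285)-f_1(1420)$ mixing angle is usually extracted from
$B_{d,s}\to J/\psi f_1$ decays by treating both mesons as stable, and it is then
known only up to a sign. We keep the two $q\bar q$ states of this scheme and
include their coupling to $K^*\bar K$ to all orders. We prove that the
singlet-octet angle obeys the sharp bound
$|\sin\theta|\le \sin(\omega/2)/\sin(\gamma+\omega/2)$, where $\gamma$ and $\omega$
depend only on the two pole positions and the shape of the $K^*\bar K$ loop.
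For pointlike, monopole and Gaussian form factors with scales of at least
$0.5$~GeV, the upper limit on $\theta$ lies between $34^\circ$ and $47^\circ$.
With the SU(3) symmetry and the OZI rule assumed in the LHCb analysis, this
excludes the negative one of the solutions $\phi=\pm 24^\circ$. It also disfavors
the angle $\theta=62(5)^\circ$ inferred from two-photon data.
If the strange and non-strange production amplitudes nevertheless have opposite
signs, an OZI-violating amplitude of at least $12\%$ is required. A second sharp
bound then shows that the $B_s\to J/\psi f_1(1420)$ rate, including its continuum,
exceeds the conventional estimate by a factor of at least $1.27$ to $2.2$,
depending on the form factor. We also give a formula for the signed angle that is
independent of the loop function.
\end{abstract}

\maketitle

The LHCb Collaboration has measured the branching ratio~\cite{LHCb}
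\beq
Br(B_s \to J/\psi f_1(1285)) &=&
\left(7.14 \pm 0.99^{+0.83}_{-0.91} \pm 0.41\right)\times 10^{-5}\;,
\label{eq:br}
\eeq
and has compared it with that of $B_d\to J/\psi f_1(1285)$, following
Ref.~\cite{Stone}. With SU(3) flavor symmetry and the Okubo-Zweig-Iizuka (OZI)
rule, the comparison gives the mixing angle
\beq
\phi &=& \pm\left(24.0^{+3.2}_{-2.7}\right)^\circ\;.
\label{eq:lhcb}
\eeq

In the singlet-octet (SO) and quark-flavor (QF) bases, the angles are defined by
\beq
f_1(1285) &=& \cos\theta\, f_1+\sin\theta\, f_8
\;=\;\cos\phi\, f_{1q}+\sin\phi\, f_{1s}\;,\qquad \phi=\theta_i-\theta\;.
\label{eq:mix}
\eeq
Here $f_{1q}=(u\bar u+d\bar d)/\sqrt2$, $f_{1s}=s\bar s$,
$f_1=\cos\theta_i f_{1q}+\sin\theta_i f_{1s}$,
$f_8=\sin\theta_i f_{1q}-\cos\theta_i f_{1s}$, and
$\theta_i=\arctan(1/\sqrt2)=35.26^\circ$. The two signs in Eq.~(\ref{eq:lhcb})
describe very different mesons: an almost pure singlet with $\theta=11.3^\circ$,
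or a state dominated by the octet with $\theta=59.3^\circ$.

Liu and Xiao~\cite{LiuXiao} took $f_1(1420)$ to be the state orthogonal to
Eq.~(\ref{eq:mix}) and proposed to measure the angle in $B_s$ decays alone,
through
\beq
{\rm R_s} &\equiv& \frac{Br(B_s \to J/\psi f_1(1285))}{Br(B_s \to J/\psi f_1(1420))}
=\frac{\Phi_L}{\Phi_H}\,\tan^2\phi\;.
\label{eq:old}
\eeq
The labels $L$ and $H$ denote the lighter and the heavier meson, and $\Phi$ is the
phase space factor. With the input $\phi=15.3^\circ$~\cite{Yang}, their
perturbative QCD (pQCD) calculation gave
$Br(B_s\to J/\psi f_1(1420))=(0.97^{+0.56}_{-0.42})\times10^{-3}$. They noted that
Eqs.~(\ref{eq:br}), (\ref{eq:lhcb}) and (\ref{eq:old}) give only
$(3.4\pm1.2)\times10^{-4}$. The later pQCD studies~\cite{pQCD} use the same
orthogonal mixing. So do the determinations $\theta\approx50^\circ$ from a survey
of hadronic and radiative data~\cite{CloseKirk} and $\theta=62(5)^\circ$ from the
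two-photon widths~\cite{L3,Zanke}. The last value enters the axial-vector form
factors used for the muon $g-2$, and it points to the negative sign in
Eq.~(\ref{eq:lhcb}).

However, $f_1(1420)$ is about $57$~MeV wide, lies only $40$~MeV above the $S$-wave
$K^*\bar K$ threshold, and decays to that channel with a branching fraction of
$(96\pm1\pm1)\%$~\cite{WA102}. At tree level its width merely fixes a coupling
constant~\cite{Divotgey}. We will show that, once the $K^*\bar K$ loop is
resummed, no value of the coupling can produce this width if $\theta$ is too large.

The resummation itself is standard. Mixing through a propagator matrix goes back
to Ref.~\cite{Coleman}. It was applied to the light axial-vector mesons, with
complex and mass-dependent angles, by T\"ornqvist~\cite{Tornqvist}, and to the
$D_{s1}$ mesons in Ref.~\cite{WuZhao}. That unitarity ties the widths of two levels
to their mixing is familiar from neutral kaons~\cite{Bell} and from nuclear
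physics~\cite{twolevel}. The poles of the two $f_1$ mesons were recently fitted in
a three-body unitary framework~\cite{Hu}. To our knowledge, the closed-form bounds
in Eqs.~(\ref{eq:bound1}) and (\ref{eq:bound2}) below, and their consequences for
$B_{d,s}\to J/\psi f_1$, have not been given before.

We make the following assumptions.
\begin{itemize}
\item[(i)] There are two $q\bar q$ states, with an arbitrary constant, real and
symmetric mass matrix. Distant states and thresholds enter only through this matrix.
\item[(ii)] They couple to $K^*\bar K+{\rm c.c.}$ through an SU(3)-symmetric
vertex. The other decay channels, and hence the $f_1(1285)$ width, are neglected.
\item[(iii)] The weak decay produces these two states, with amplitudes that are
constant over the mass range considered.
\end{itemize}
The scheme behind Eq.~(\ref{eq:old}) is the special case of vanishing
$K^*\bar K$ coupling. Corrections to (ii) are discussed after the numerical results.

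By charge conjugation, the vertex of a $1^{++}$ nonet $A$ with a vector nonet $V$
and a pseudoscalar nonet $P$ is ${\rm Tr}(A[V,P])$. The singlet therefore
decouples, and the inverse propagator in the SO basis reads
\beq
G^{-1}(s) &=& \left(\begin{array}{cc} s-m_1^2 & -v\\
-v & \;s-m_8^2-\Sigma(s)\end{array}\right),\qquad
\Sigma(s)=\frac1\pi\int_{s_0}^\infty ds'\,\frac{\rho(s')}{s-s'}\;.
\label{eq:G}
\eeq
Here $s_0$ is the threshold, $\rho\ge0$, and a subtraction constant is absorbed in
$m_8^2$. The $f_1(1285)$ is a pole at real $s_L<s_0$. The $f_1(1420)$ is a pole at
$s_H=(M_H-i\Gamma_H/2)^2$ on the second sheet, where $\Sigma(s_H)$ is always to be
evaluated. The null vector of $G^{-1}(s_L)$ is $u=(\cos\theta,\sin\theta)^T$, which
defines the angle in Eq.~(\ref{eq:mix}). The residue of $G$ at $s_L$ is $Zuu^T$, with
\beq
\tan\theta &=& \frac{s_L-m_1^2}{v}\;,\qquad
\frac1Z = 1-\Sigma'(s_L)\sin^2\theta\;\ge\;1\;.
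\label{eq:Z}
\eeq
As usual~\cite{Weinberg}, $Z$ is the $q\bar q$ probability of the bound state.

Since $sG(s)\to{\bf 1}$ at infinity, we have $G(s)=\int d\mu(s')/(s-s')$ with a
positive matrix measure obeying $\int d\mu={\bf 1}$. A production vector ${\cal A}$
gives the mass spectrum $\Phi(s)\,{\cal A}^\dagger d\mu\,{\cal A}$, summed over
helicities. We divide out $\Phi(s)$ and call $Y_L$ the yield in the $f_1(1285)$
peak. All the remaining yield, namely the $f_1(1420)$ together with its continuum,
is called $Y_H$. Then
\beq
Y_L &=& Z\,|u^T{\cal A}|^2\;,\qquad Y_L+Y_H={\cal A}^\dagger{\cal A}\;.
\label{eq:sum}
\eeq
In what follows $Br(B_s\to J/\psi f_1(1420))$ means $\Phi_HY_H$, with
$\Phi_H=\Phi(M_H^2)$. If the OZI rule holds, the vector ${\cal A}$ for the $B_s$
decay points along $f_{1s}$, and Eq.~(\ref{eq:old}) is replaced by
\beq
{\rm R_s} &=& \frac{\Phi_L}{\Phi_H}\cdot\frac{Z\sin^2\phi}{1-Z\sin^2\phi}\;.
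\label{eq:new}
\eeq
In contrast, $Z$ cancels between $B_s\to J/\psi f_1(1285)$ and
$B_d\to J/\psi f_1(1285)$. The LHCb result thus refers directly to the angle in
Eq.~(\ref{eq:Z}).

To state the bounds, we define
\beq
\Delta &=& s_H-s_L=|\Delta|e^{-i\gamma}\;,\qquad
\omega=\arg\left[\Sigma(s_L)-\Sigma(s_H)\right]\;,\qquad \psi=\omega+\gamma\;,\non
S &=& \frac{\Sigma(s_L)-\Sigma(s_H)}{\Delta}=|S|e^{i\psi}\;,\qquad
\tau=-\frac{\Sigma'(s_L)}{|S|}\;.
\label{eq:def}
\eeq
The quantities $\gamma$, $\omega$ and $\tau$ do not depend on the strength of the
coupling. Suppose that $\gamma>0$, $\omega>0$ and $\psi<\pi$, as is the case in
all the applications below. Then every propagator of the form (\ref{eq:G}) with
poles at $s_L$ and $s_H$ satisfies
\beq
|\sin\theta| &\le& \frac{\sin(\omega/2)}{\sin(\gamma+\omega/2)}
\;\equiv\;\sin\theta_{\max}\;,
\label{eq:bound1}\\
w\equiv Z\sin^2\theta &\le&
\frac{\sin^2\omega}{\left[\sin\psi+\sqrt{\sin\gamma\,(\sin\gamma+\tau\sin\omega)}\,\right]^2}
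\;\equiv\; w_{\max}\;.
\label{eq:bound2}
\eeq
Each bound is attained for a suitable mass matrix and coupling.

To prove this, consider first $v=0$. Then either $\theta=0$, and there is nothing
to show, or both poles are zeros of $s-m_8^2-\Sigma(s)$. The latter would give
$S=-1$, contrary to $0<\psi<\pi$. For $v\neq0$, neither pole lies at $m_1^2$, and
both solve
\beq
s-m_8^2-\Sigma(s)-\frac{v^2}{s-m_1^2} &=& 0\;.
\label{eq:pole}
\eeq
Subtracting the two equations eliminates $m_8^2$. With the real number
$h=m_1^2-s_L$ and with $v^2=h^2\cot^2\theta$, the difference divided by $\Delta$
becomes
\beq
(1+S)\,W &=& \cot^2\theta\;,\qquad W\equiv\frac{\Delta}{h}-1\;.
\label{eq:key}
\eeq
The argument of $1+S$ lies strictly between $0$ and $\psi$. Since the right-hand
side of the first equation is positive, ${\rm Im}\,W<0$, which requires $h>0$. The
argument of $W=\Delta/h-1$ then lies between $-\pi$ and $-\gamma$. We can
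therefore write
\beq
\arg(1+S) &=& -\arg W=\gamma+\beta\;,\qquad 0<\beta<\omega\;.
\eeq
The identities ${\rm Im}[e^{i\gamma}(1+W)]=0$,
${\rm Im}[e^{-i\psi}(1+S)]=-\sin\psi$ and
${\rm Im}[e^{-i(\gamma+\beta)}(1+S)]=0$ give, respectively,
\beq
|W| &=& \frac{\sin\gamma}{\sin\beta}\;,\qquad
|1+S|=\frac{\sin\psi}{\sin(\omega-\beta)}\;,\qquad
|S|=\frac{\sin(\gamma+\beta)}{\sin(\omega-\beta)}\;.
\label{eq:mod}
\eeq
Inserting the first two into Eq.~(\ref{eq:key}), we obtain
\beq
\tan^2\theta &=& \frac{\sin\beta\,\sin(\omega-\beta)}{\sin\gamma\,\sin\psi}\;.
\label{eq:tan}
\eeq
The numerator is at most $\sin^2(\omega/2)$, with equality at $\beta=\omega/2$.
The denominator equals $\sin^2(\gamma+\omega/2)-\sin^2(\omega/2)$. This proves
Eq.~(\ref{eq:bound1}).

For the second bound, Eq.~(\ref{eq:Z}) gives $1/w=1+\cot^2\theta+\tau|S|$. We set
$r=\sin\beta/\sin(\omega-\beta)$, which runs over $(0,\infty)$, and use
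\beq
\frac{\sin^2\omega}{\sin\beta\,\sin(\omega-\beta)} &=& r+\frac1r+2\cos\omega\;,\qquad
|S|\sin\omega=\sin\gamma+r\sin\psi\;,\non
\sin^2\omega &=& \sin^2\gamma+\sin^2\psi-2\sin\gamma\,\sin\psi\,\cos\omega\;.
\eeq
With $b=\sin\gamma+\tau\sin\omega>0$, the result is
\beq
\frac{\sin^2\omega}{w} &=& \sin^2\psi+b\sin\gamma
+\sin\psi\left(\frac{\sin\gamma}{r}+b\,r\right)
\;\ge\;\left(\sin\psi+\sqrt{b\sin\gamma}\right)^2 .
\eeq
This is Eq.~(\ref{eq:bound2}), and equality holds at $r^2=\sin\gamma/b$.

Finally, every $\beta\in(0,\omega)$ can be realized. One chooses the normalization
of $\rho$ so that $|S|$ has the value in Eq.~(\ref{eq:mod}), takes $\theta$ from
Eq.~(\ref{eq:tan}), and sets $h=|\Delta|\sin\beta/\sin(\gamma+\beta)$ and
$v=-h\cot\theta$. Equation~(\ref{eq:pole}) at $s_L$ then fixes a real $m_8^2$, and
Eq.~(\ref{eq:key}) guarantees the pole at $s_H$. Both bounds are therefore sharp.

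For the numerical analysis we use the following masses and width, in
GeV~\cite{PDG}:
\beq
\sqrt{s_L} &=& 1.2818\;,\qquad M_H=1.4284\;,\qquad \Gamma_H=0.0567\;,\non
\sqrt{s_0} &=& 1.389\;,\qquad m_{B_s}=5.3669\;,\qquad m_{J/\psi}=3.0969\;.
\label{eq:input}
\eeq
The listed Breit-Wigner parameters are identified with the pole; an actual pole
determination is considered below. These inputs give $\gamma=11.54^\circ$. Taking
$\Phi$ proportional to the decay momentum, they also give $\Phi_H/\Phi_L=0.939$.

We write $\rho=g\,k\,f(k^2)$, where $k=\frac12\sqrt{s-s_0}$ agrees with the
$K^*\bar K$ momentum to better than $5\%$. In terms of $x=\frac12\sqrt{s_0-s}$,
\beq
\Sigma &=& \frac{2g}{\pi}\,x^2\int_0^\infty\frac{f(k^2)\,dk}{k^2+x^2}
=\left\{\begin{array}{ll}
g\,x\,\Lambda/(\Lambda+x)\;, & \quad f=(1+k^2/\Lambda^2)^{-1}\;,\\[1mm]
g\,x\,e^{x^2/\Lambda^2}\,{\rm erfc}(x/\Lambda)\;, & \quad f=e^{-k^2/\Lambda^2}\;.
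\end{array}\right.
\label{eq:loops}
\eeq
The poles are at $x_L=0.2675$~GeV and $x_H=(-0.0576-0.1757\,i)$~GeV. For the
monopole form one finds
\beq
\omega &=& \arg(x_L-x_H)-\arg(\Lambda+x_H)\;,\qquad
\tau=\frac{|x_L+x_H|\,|\Lambda+x_H|}{2x_L(\Lambda+x_L)}\;.
\label{eq:mono}
\eeq
The softest shape we consider is the Gaussian with $\Lambda=0.5$~GeV, whose vertex
$\sqrt f$ has an rms radius of $0.68$~fm. In this case $\Sigma/(g\Lambda)$ equals
$0.3201$ at $s_L$ and $0.0425-0.4007\,i$ at $s_H$.

\begin{table}[htb]
\caption{The bounds (\ref{eq:bound1}) and (\ref{eq:bound2}) for the inputs in
Eq.~(\ref{eq:input}), with $\phi_{\min}=\theta_i-\theta_{\max}$. The last two
columns are the lower limits from Eq.~(\ref{eq:rate}) for
$B_s\to J/\psi f_1(1420)$ at $\phi_B=-24.0^\circ$. Equation~(\ref{eq:old}) would
give $5.04$ and $3.4$ in these columns.}
\label{tab:bounds}
\begin{center}
\begin{tabular}{l|cc|ccc|cc}
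\hline\hline
Form factor & $\omega$ & $\tau$ & $\theta_{\max}$ & $\phi_{\min}$ & $w_{\max}$
& $Y_H/Y_L$ & $Br\,(10^{-4})$\\
\hline
Pointlike, $\Lambda=\infty$ & $28.4^\circ$ & 0.512 & $34.4^\circ$ & $+0.9^\circ$ & 0.256 & 11.3 & 7.6\\
Monopole, $\Lambda=1$~GeV & $38.9^\circ$ & 0.387 & $40.3^\circ$ & $-5.0^\circ$ & 0.346 & 8.4 & 5.6\\
Monopole, $\Lambda=0.5$~GeV & $50.0^\circ$ & 0.317 & $45.2^\circ$ & $-10.0^\circ$ & 0.424 & 6.9 & 4.7\\
Gaussian, $\Lambda=0.5$~GeV & $55.3^\circ$ & 0.261 & $47.2^\circ$ & $-12.0^\circ$ & 0.463 & 6.4 & 4.3\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The results are collected in Table~\ref{tab:bounds}. The limit on the angle extends
beyond the four listed shapes. The difference $\Sigma(s_L)-\Sigma(s_H)$ is linear in
$f$, and a sum of complex numbers with arguments in $(0,55.3^\circ]$ has its
argument in the same interval. Moreover, $\omega$ in Eq.~(\ref{eq:mono}) decreases
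with $\Lambda$, while the right-hand side of Eq.~(\ref{eq:bound1}) increases with
$\omega$. For any positive superposition of the listed Gaussian and of monopoles
with $\Lambda\ge0.5$~GeV, we thus have
\beq
|\theta| &\le& 47.2^\circ\;,\qquad \phi\;\ge\;-12.0^\circ\;.
\label{eq:result}
\eeq
This class contains, for example, $f=(1+k^2/\Lambda^2)^{-p}$ for all $0\le p\le1$
and $\Lambda\ge0.5$~GeV.

The negative LHCb solution misses Eq.~(\ref{eq:result}) by $12^\circ$, more than
four times its error. The two-photon value $\theta=62(5)^\circ$ misses it by three
times its error. By Eq.~(\ref{eq:bound1}), $\theta=59.3^\circ$ would need
$\omega\ge95^\circ$, whatever the form of $\rho$. For a monopole this means
$\Lambda\le0.134$~GeV, or a length scale of about $1.5$~fm or more. Such a scale
would signal a strong $K^*\bar K$ force near threshold, rather than the size of a
$q\bar q$ meson.

We now turn to the predictions for $B_s\to J/\psi f_1(1420)$.
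\begin{itemize}
\item With the OZI rule

Only $\phi=+24.0^\circ$ remains in Eq.~(\ref{eq:lhcb}). Equation~(\ref{eq:tan}) then
has two roots. The one close to $\omega$ requires
$|\Sigma(s_L)-\Sigma(s_H)|>20$~GeV$^2$, and we discard it as unphysical. The other
is $\beta=0.5^\circ$ to $0.6^\circ$, and gives $Z=0.991$ to $0.997$ for the shapes
in Table~\ref{tab:bounds}. From Eq.~(\ref{eq:new}),
\beq
Br(B_s\to J/\psi f_1(1420)) &=& (3.4\pm1.2)\times10^{-4}\;,
\label{eq:plus}
\eeq
with the experimental error taken from Ref.~\cite{LiuXiao}. For this sign the
threshold changes Eq.~(\ref{eq:old}) by only about $1\%$ or less.

\item Without the OZI rule

We keep SU(3) symmetry and let the $B_q$ decay, $q=d,s$, produce the combination
$q\bar q+\epsilon\,(u\bar u+d\bar d+s\bar s)$. The parameter $\epsilon$ is taken to
be real and common to the three helicities, but its size is arbitrary. In the SO
basis, the isoscalar production vectors are proportional to
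\beq
{\cal A}_s &=& \frac{1}{\sqrt3}\left(1+3\epsilon,\;-\sqrt2\right)^T,\qquad
\sqrt2\,{\cal A}_d=\frac{1}{\sqrt3}\left(\sqrt2\,(1+3\epsilon),\;1\right)^T .
\eeq
The quantity measured by LHCb is then an effective angle $\phi_B$, with
$\tan\phi_B=u^T{\cal A}_s/(\sqrt2\,u^T{\cal A}_d)$. Equivalently,
\beq
\phi_B &=& \theta_i-\theta_B\;,\qquad \tan\theta_B=\frac{\tan\theta}{1+3\epsilon}\;.
\label{eq:eff}
\eeq
The value $\phi_B=-24.0^\circ$ is now possible, but Eq.~(\ref{eq:result}) requires
\beq
|1+3\epsilon| &\le& \tan\theta_{\max}\cot\theta_B\le0.64\;,\qquad
\epsilon\le-0.12\;.
\label{eq:eps}
\eeq

Eliminating $\epsilon$ from Eq.~(\ref{eq:sum}) by means of Eq.~(\ref{eq:eff}), we get
\beq
1+\frac{Y_H}{Y_L} &=& \frac{1}{3\sin^2\phi_B}
\left[\frac{\cos^2\theta_B}{Z\cos^2\theta}+\frac{2\sin^2\theta_B}{w}\right].
\eeq
Because $Z\le1$, we have $Z\cos^2\theta\le1-w$. After this replacement the bracket
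decreases with $w$ as long as $w/(1-w)<\sqrt2\tan\theta_B$. For
$\theta_B=59.3^\circ$ this means $w<0.70$, which covers all entries of
Table~\ref{tab:bounds}. Hence Eq.~(\ref{eq:bound2}) implies
\beq
\frac{Y_H}{Y_L} &\ge& \frac{1}{3\sin^2\phi_B}
\left[\frac{\cos^2\theta_B}{1-w_{\max}}+\frac{2\sin^2\theta_B}{w_{\max}}\right]-1\;.
\label{eq:rate}
\eeq
The resulting limits are given in the last two columns of the table. The branching
ratios share the experimental uncertainty of Eq.~(\ref{eq:plus}), about one third.
\end{itemize}

Equation~(\ref{eq:old}) is blind to the sign of the angle, but the unitarized rates
are not. For $\phi_B=-24.0^\circ$, the ratio $Y_H/Y_L$ must exceed $\cot^2\phi_B$ by
a factor of at least $1.27$ for the softest vertex, and of at least $2.2$ for the
pointlike one. If Eq.~(\ref{eq:old}) were applied to such data, it would return at
most $21.6^\circ$ and $16.5^\circ$, respectively. The $B_s$ ratio and the
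$B_s/B_d$ ratio therefore need not give the same angle, and they differ in the
direction of the mismatch found in Ref.~\cite{LiuXiao}. We stress that $Y_H$ is the
full $1^{++}$ yield outside the $f_1(1285)$ peak, not a Breit-Wigner fit fraction.
For a hard vertex part of it lies in a high-mass tail where assumption (iii) is
less reliable, so the last row of the table is the conservative one.

Several corrections to these results should be considered.

First, the other decay channels add a term $-i{\cal W}$ to the mass matrix, where
${\cal W}$ is real, symmetric and positive semidefinite. Let $Z_ju_ju_j^T$ be the
residue at the pole $s_j$. To first order, $\delta s_j=-iZ_ju_j^T{\cal W}u_j$. At
the lower pole all unperturbed quantities are real, so the shifts of $s_L$ and
$\theta$ are purely imaginary. The ratio measured by LHCb changes only at second
order, and the natural size of this change is
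$[\Gamma_L/2(M_H-\sqrt{s_L})]^2\approx0.6\%$ for $\Gamma_L=23$~MeV. At the upper
pole, the Cauchy-Schwarz inequality gives
$|\delta s_H|\le|Z_H|\,u_H^\dagger{\cal W}u_H$. The right-hand side is $M_H$ times
the partial width into these channels, as defined by the residue. A branching
fraction of $4\%$~\cite{WA102} thus changes $\gamma$ by at most $0.5^\circ$, and
the error of $3.3$~MeV on $\Gamma_H$ corresponds to $0.7^\circ$. Lowering $\gamma$
by as much as $2^\circ$ at fixed $\omega$ changes Eq.~(\ref{eq:result}) to
$\phi\ge-14.9^\circ$.

Second, the pole may differ from the Breit-Wigner parameters. Reference~\cite{Hu}
finds ${\rm Re}\sqrt{s_L}=1277$~MeV and $\sqrt{s_H}=(1435-40\,i)$~MeV, so that
$\gamma=15.1^\circ$. With this width attributed to $K^*\bar K$, the four values of
$\theta_{\max}$ become $30.6^\circ$, $37.0^\circ$, $42.5^\circ$ and $44.7^\circ$.
The bound is then stronger.

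Third, the $K^*$ width modifies $\rho$, and enters Eq.~(\ref{eq:bound1}) through
$\omega$. As an estimate, we replace $\sqrt{s_0}$ by $(1.389-0.024\,i)$~GeV in
$x_H$. The four values of $\omega$ become $30.9^\circ$, $40.5^\circ$, $49.8^\circ$
and $55.0^\circ$, so Eq.~(\ref{eq:result}) is unaffected.

Fourth, SU(3) may be broken at the strong vertex. If the creation of an $s\bar s$
pair is suppressed by a factor $\lambda$ in the amplitude, the state that couples
to $K^*\bar K$ is proportional to $\lambda f_{1q}-\sqrt2 f_{1s}$. The proof of the
bounds is unchanged, with $\theta_i$ replaced by $\arctan(\lambda/\sqrt2)$. For
$\lambda=0.8$ one finds $\phi\ge-17.8^\circ$. Likewise, a $20\%$ enhancement of the
$B_s$ weak amplitude over the $B_d$ one would lower the LHCb value to
$|\phi|=20.4^\circ$.

None of these effects alone brings the negative solution inside the bound, although
SU(3) breaking reduces the gap to two or three times the error. It can just be
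reached if the softest vertex, the lowered $\gamma$, $\lambda=0.8$ and the $20\%$
enhancement are all imposed together. The exclusion should be read with this
limitation.

A future amplitude analysis can avoid both the form factor and the SU(3) relation
between the weak amplitudes. Let $A_{qj}$ be the residue at $s_j$ of the $B_q$
decay amplitude, for a fixed helicity and final state. With the OZI rule, the weak
amplitudes, the factors $Z_j$ and the decay couplings all cancel in
\beq
\chi &\equiv& \frac{A_{sH}\,A_{dL}}{A_{sL}\,A_{dH}}=\frac{T_H}{T_L}\;.
\eeq
Here $T_j$ is the ratio of the $f_{1s}$ and $f_{1q}$ components of $u_j$, so that
$T_L=\tan\phi$. We assume $v\ne0$ and $\phi\neq0$. By the first row of
Eq.~(\ref{eq:G}), $u_j\propto(1,t_j)^T$ with $t_j=(s_j-m_1^2)/v$. The change of
basis gives $t_j=(d-T_j)/(1+dT_j)$, where $d=\tan\theta_i$. Therefore
\beq
-\frac{\Delta}{v} &=& t_L-t_H=\frac{(1+d^2)\,T_L\,(\chi-1)}{(1+dT_L)(1+d\chi T_L)}\;.
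\eeq
Since $v$ and $T_L$ are real, so is $\Delta(1+d\chi T_L)/(\chi-1)$. Solving this
condition for $T_L$ yields
\beq
\tan\phi &=& -\cot\theta_i\;
\frac{{\rm Im}\left[\Delta/(\chi-1)\right]}{{\rm Im}\left[\chi\Delta/(\chi-1)\right]}\;.
\label{eq:signed}
\eeq
The denominator cannot vanish: the same condition would then make the numerator
vanish too, whereas the two differ by ${\rm Im}\,\Delta\ne0$.

Equation~(\ref{eq:signed}) gives the angle with its sign, for every $\rho$. For
stable states one has instead $\chi=-\cot^2\phi$, the sign-blind double ratio
known from $\eta-\eta'$ mixing~\cite{eta}. Because Eq.~(\ref{eq:signed}) relies on
phases, the small matrix ${\cal W}$ enters it at first order and should be included
in a fit to data.

We also note what the above results do not establish. The surviving solution
$\phi=+24^\circ$ does not describe the two-photon data if the photon couplings obey
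SU(3) symmetry and the OZI rule. Two photons then couple to the direction
$\theta_0=\arcsin(1/3)$, and Eq.~(\ref{eq:sum}) gives
$Y_H/Y_L=1/[Z\cos^2(\theta-\theta_0)]-1\approx0.03$. The measured widths of the two
mesons are instead about equal~\cite{L3}. This conflict used to be resolved by
choosing the negative sign, and Eq.~(\ref{eq:result}) removes that option.
Thus no value of the angle fits the $B$ decays, the two-photon widths and the
$f_1(1420)$ width together under these assumptions. The remaining possibilities
include sizable SU(3) breaking, OZI violation as in Eq.~(\ref{eq:eps}), and an
$f_1(1420)$ that is not mainly a $q\bar q$ state, as argued on other grounds in
Refs.~\cite{Hu,Debastiani}. Our bounds do not decide among them. We have not
recalculated the weak amplitudes or the polarization fractions.

In summary, we included the $K^*\bar K$ channel to all orders in the two-state
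description of $f_1(1285)-f_1(1420)$ mixing, and derived two sharp bounds that hold
for any mass matrix and any coupling strength. For the form factors considered,
the first gives $\theta\le47^\circ$, or $\phi\ge-12^\circ$, in the SU(3) limit. It
excludes the negative LHCb solution within the scheme used to obtain it, and
disfavors $\theta=62(5)^\circ$ as a $q\bar q$ mixing angle. The second shows that an
effective angle of $-24^\circ$, which needs at least $12\%$ OZI violation, implies
$Br(B_s\to J/\psi f_1(1420))\ge(4.3-7.6)\times10^{-4}$ at the central values of the
data. The positive solution with the OZI rule gives $3.4\times10^{-4}$. A joint
measurement of the $1^{++}$ yields in $B_{d,s}\to J/\psi K\bar K\pi$ can therefore
test the sign, and the residues would determine it through Eq.~(\ref{eq:signed}).

\end{document}
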